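\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\title{\bfseries Universality of the largest bulk gap\\ of complex i.i.d.\ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

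\begin{document}
\maketitle

\begin{abstract}
Consider an $n\times n$ matrix whose entries are independent copies of
$\chi/\sqrt n$, where $\E\chi=\E\chi^2=0$, $\E|\chi|^2=1$, and all moments
of $\chi$ are finite. We prove that the largest nearest-neighbour distances
between bulk eigenvalues, together with their locations, converge to a
Poisson process. In particular, the Gumbel law found by Moreillon for the
complex Ginibre ensemble holds for all these matrices, with the same
centering. The entries need not have a density, and their third and fourth
moments are arbitrary.
\end{abstract}

\section{Introduction and main results}

\subsection{Complex i.i.d.\ matrices}

Let $\chi$ be a complex random variable with
\begin{equation}\label{eq:chi}
 \E\chi=\E\chi^2=0,\qquad \E|\chi|^2=1,\qquad
 \E|\chi|^p\le C_p\quad(p\ge1),
\end{equation}
and let $X_n$ be the $n\times n$ matrix whose entries are independent copies
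of $\chi/\sqrt n$. Gaussian $\chi$ gives the complex Ginibre ensemble, whose
eigenvalues form a determinantal process. For other laws, such as the uniform
law on $\{\pm1,\pm i\}$, no such structure is available. The eigenvalues
still fill the unit disk with typical spacing $n^{-1/2}$. We ask whether the
most isolated ones also behave as in the Gaussian case.

\subsection{Extreme spacings and universality}

For the GUE and CUE, the size of the largest gap was found by Ben Arous and
Bourgade \cite{BB} and its limiting law by Feng and Wei \cite{FW}. Charlier
\cite{Ch2} treated unitary-invariant ensembles. Universality for Wigner
matrices is due to Bourgade \cite{Bo} and to Landon, Lopatto and Marcinek
\cite{LLM}.

In the plane, Otto \cite{Ot} studied isolated points of the infinite Ginibre
process. Lopatto and Otto \cite{LO} proved a Poisson approximation for
Ginibre matrices and showed that the largest bulk gap is asymptotic to
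$n^{-1/2}(4\log n)^{1/4}$. Moreillon \cite{Mo} combined their theorem with
Charlier's hole asymptotics \cite{Ch1} and obtained a Gumbel limit with an
explicit centering. These proofs use the determinantal structure. To our
knowledge, even the leading constant was not known for non-Gaussian entries.

Local bulk statistics of i.i.d.\ matrices are universal. This was shown by
Tao and Vu \cite{TV2} under four-moment matching, by Maltsev and Osman
\cite{MO} for complex entries, and by Dubova and Yang \cite{DY} and Osman
\cite{Os} for real entries. The Gumbel law of the spectral radius is also
universal \cite{CEX1}. The bulk results describe correlation functions of
fixed order. They do not determine the largest gap, which is produced by
local events of probability about $1/n$ involving a growing number of
eigenvalues. Such events must be estimated with a small \emph{relative}
error, and must be shown to be almost independent at different locations.

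\subsection{The resampling mechanism and the contribution of this paper}

We prove that the theorem of \cite{Mo} holds under \eqref{eq:chi} alone. The
main step concerns matrices $A+\sqrt{t/n}\,G$, where $G$ is Gaussian and $t$
is a small negative power of $n$. Given a bulk point $z_0$, we single out one
$k\times k$ block $G_0$ of $G$, with $k$ a small power of $n$. Its rows are
aligned with the lowest left singular vectors of $A-z_0$, and its columns
with the kernel of the remaining rows of $A+\sqrt{t/n}\,G-z_0$. With this
choice, the rescaled eigenvalues near $z_0$ are very close to the zeros of
$\det(G_0-wT)$, where $T$ is independent of $G_0$. These zeros have an exact
description, and near the origin their law agrees with the Ginibre law up to
a small relative error. Eigenvalues far from $z_0$ hardly depend on $G_0$.
This supplies both the relative estimate and the independence.

Several tools come from earlier work. The reduction to a small matrix is a
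Grushin problem in the sense of \cite{SZ}. The description of the zeros
extends Kostlan's theorem \cite{Ko}, and the form of their density is that
found by Kieburg and K\"osters \cite{KK} for bi-unitarily invariant matrices.
The recursion in Lemma~\ref{lem:pencilres} is modelled on \cite{CM,BD}. The
Poisson limit uses Chen's identity \cite{Chen}. The Gaussian component is
removed by the four-moment method \cite{TV2} with the smoothed maximum of
\cite{LLM}. We use neither bulk universality nor the Poisson theorem of
\cite{LO}. Real matrices and the spectral edge are not treated.

\subsection{Organization and notation}

Section~2 lists the inputs. Section~3 studies $\det(G-wT)$, and Section~4
carries out the reduction. Section~5 proves the results stated below.

Write $D_r(a)$ for the open disk of radius $r$ about $a$, and $D_r=D_r(0)$.
Eigenvalues are counted with multiplicity, and $d_n(\lambda)$ is the distance
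from an eigenvalue $\lambda$ of $X_n$ to the nearest other one. Fix a Borel
set $B$ with
\[
 |B|>0,\qquad |\partial B|=0,\qquad \overline B\subset D_1,
\]
where $|\cdot|$ denotes area. Let $M_n(B)=M_{n,1}\ge M_{n,2}\ge\cdots$ be the
values $d_n(\lambda)$, $\lambda\in B$, completed by zeros, and put
$L_n=\log(n|B|/\pi)$. Let $\gamma_j$, $j\ge1$, be independent
$\mathrm{Gamma}(j,1)$ variables. As in \cite{Mo}, set
\[
 q(r)=\prod_{j\ge2}\Pp\{\gamma_j>r^2\},\qquad \Psi(r)=-\log q(r).
\]

\begin{theorem}[Universal Poisson limit]\label{thm:main}
Assume \eqref{eq:chi}. The point process
\[
 \sum_{\lambda\in\spec X_n\cap D_1}
 \delta_{(\lambda,\ \Psi(\sqrt n\,d_n(\lambda))-\log(n/\pi))}
\]
converges in distribution, for the vague topology on
$D_1\times(-\infty,\infty]$, to the Poisson process of intensity
$\mu=e^{-x}\dd^2z\dd x$. In particular, for every $x\in\R$,
\[
 \Pp\{\Psi(\sqrt n\,M_n(B))-L_n\le x\}\longrightarrow e^{-e^{-x}}.
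\]
\end{theorem}

By \cite[Theorem 1.2]{Mo},
\[
 \log q(r)=-\tfrac14r^4-r^2\log r+a_2r^2+a_1r+\tfrac23\log r+a_0+o(1),
\]
where $a_2=2-\frac12\log(2\pi)$ and $a_1,a_0$ are given there by explicit
integrals. With $u=2\sqrt{L_n}$, Moreillon's centering is
\[
 \beta_n=u^2-2u\log u+4a_2u+4a_1\sqrt u+2\log^2u
 +(\tfrac{10}3-8a_2)\log u+8a_2^2-4a_2+4a_0 .
\]

\begin{theorem}[Explicit normalization]\label{thm:explicit}
Assume \eqref{eq:chi}. For every $x\in\R$,
\[
 \Pp\bigl\{\beta_n^{3/4}\bigl(\sqrt n\,M_n(B)-\beta_n^{1/4}\bigr)\le x\bigr\}
 \longrightarrow e^{-e^{-x}}.
\]
\end{theorem}

\begin{corollary}[Order statistics]\label{cor:order}
Assume \eqref{eq:chi}. For every fixed $p\ge1$ and $x\in\R$,
\[
 \Pp\{n^2M_{n,p}^4\le\beta_n+4x\}\longrightarrow
 e^{-e^{-x}}\sum_{j=0}^{p-1}\frac{e^{-jx}}{j!}.
\]
\end{corollary}

\section{Ginibre holes, local laws, and Gaussian estimates}

An event holds \emph{with overwhelming probability} (w.o.p.) if, for each
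$D$, its probability is at least $1-n^{-D}$ for large $n$, uniformly in the
deterministic points and matrices on which it depends. We write $Y\prec Z$ if
$Y\le n^\eps Z$ w.o.p.\ for each $\eps>0$. We fix $s<1$, and use estimates
stated for $|z|\le s$ also with a slightly larger $s$.

The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.
Singular values are ordered increasingly, $\sigma_1\le\sigma_2\le\cdots$, and
$Y^+$ is the pseudo-inverse of $Y$. A \emph{standard Gaussian} matrix has
independent entries of density $e^{-|z|^2}/\pi$.

\subsection{The infinite Ginibre process}

The infinite Ginibre process $\xi_\infty$ is stationary with intensity
$1/\pi$, and its squared moduli have the law of the set $\{\gamma_j\}$
\cite{HKPV}. It is negatively associated \cite[Theorem 3.7]{Ly}. The points
with nearest-neighbour distance greater than $r$ have intensity $q(r)/\pi$
\cite[Lemma 2.2]{Mo}, and $\Psi(r)\sim r^4/4$ as $r\to\infty$.

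The hazard rate of each $\gamma_j$ is at most $1$. Also
$\Pp\{\gamma_j>r^2\}\ge\frac12$ for $j>2r^2+2$, and the densities of the
$\gamma_j$ sum to $1$. Hence
\begin{equation}\label{eq:Psi}
 0\le\Psi'(r)\le Cr^3\qquad(r\ge1).
\end{equation}
Since $\Pp\{\gamma_j>r^2\}\ge e^{-r^2}$, the radial representation gives
\begin{equation}\label{eq:atmostone}
 \Pp\{\xi_\infty(D_r)\le1\}\le(1+r^2e^{r^2})\,\Pp\{\xi_\infty(D_r)=0\}
 =e^{-(1+o(1))r^4/4}.
\end{equation}
Put $j_*=(\log n)^{2/3}$. For each $\eps>0$, w.o.p.
\begin{equation}\label{eq:gammacount}
 \#\{j:\gamma_j\le r^2\}\le(1+\eps)r^2+j_*\qquad\text{for all }r>0.
\end{equation}
Indeed, otherwise at least $j_*/2$ indices $j>j_*/2$ satisfy
$\gamma_j\le j/(1+\eps)$. This has probability at most
$(\sum_{j>j_*/2}e^{-cj})^{j_*/2}\le e^{-c'j_*^2}$.

\subsection{Inputs on i.i.d.\ matrices}

Let $X$ be as in \eqref{eq:chi} and $|z|,|z'|\le s$. Let $u_i^z,v_i^z$ be the
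unit left and right singular vectors of $X-z$, and put
\[
 \mathcal G^z(\eta)=
 \begin{pmatrix}-i\eta&X-z\\(X-z)^*&-i\eta\end{pmatrix}^{-1}.
\]
In (I1)--(I3) the law of $\chi$ may depend on $n$, provided the constants
$C_p$ do not.

\begin{itemize}
\item[(I1)] \emph{Local law} \cite{AEK}; see also \cite[Section 3]{CES2}.
For each $\eps>0$, w.o.p.\ the entries of $\mathcal G^z(n^{-1+\eps})$ are
bounded by $C$, and $cj/n\le\sigma_j(X-z)\le Cj/n$ for
$n^\eps\le j\le n^{1-\eps}$.
\item[(I2)] \emph{Local circular law} \cite{BYY}, in the form of
\cite[Theorem 2.5]{AEK}. Suppose that $\chi$ has a density bounded by $n$.
For fixed $f\in C_c^\infty(\C)$ and $b\in(0,1/2)$,
\[
 \Bigl|\sum_{\lambda\in\spec X}f\bigl(n^{1/2-b}(\lambda-z)\bigr)
 -\frac{n^{2b}}\pi\int f\Bigr|\prec1 .
\]
\item[(I3)] \emph{Decorrelation of singular vectors.} For each $\omega>0$
there is $c_\omega\in(0,1)$ such that, if $|z-z'|\ge n^{\omega-1/2}$, then
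w.o.p.\ $|\langle v_i^z,v_j^{z'}\rangle|\le n^{-c_\omega}$ for
$i,j\le n^{c_\omega}$. This is \cite[Theorem 3.1]{CES2} for mesoscopic
separations and \cite[Section 7]{CES1} for larger ones. A sharp bound for all
separations is proved in \cite{CEX2}.
\item[(I4)] \emph{Least singular value} \cite{TV1}. For a fixed law of
$\chi$ and each $D$, there is $D'$ such that
$\Pp\{\sigma_1(X-z)\le n^{-D'}\}\le n^{-D}$ for large $n$.
\end{itemize}

\subsection{Gaussian and Haar estimates}

Let $G$ be standard Gaussian with $k$ rows and let $M$ be deterministic.
Chevet's inequality and Gaussian concentration \cite{Ve} give
\begin{equation}\label{eq:chevet}
 \|GM\|\le C(\sqrt k\,\|M\|+\|M\|_2)
\end{equation}
outside an event of probability $e^{-k}$.

A $1$-Lipschitz function of one or two independent Haar unitaries of size $k$
deviates from its mean by more than $y$ with probability at most
$2e^{-cky^2}$ \cite{MM}. Let $U_m$ consist of $m$ given columns of such a
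unitary. A net of the unit sphere of $\C^m$ shows that, outside an event of
probability $Ce^{-m}$,
\begin{equation}\label{eq:haar}
 \Bigl\|U_m^*MU_m-\frac{\Tr M}k I\Bigr\|\le C\|M\|\sqrt{\frac mk},\qquad
 \|MU_m\|\le C\,\frac{\|M\|_2+\sqrt m\,\|M\|}{\sqrt k}.
\end{equation}

\begin{lemma}[Shifted rectangular matrices]\label{lem:rect}
Let $Y=M+G$ have size $(K-k)\times K$, where $4\le k<K$, $M$ is deterministic
and $G$ is standard Gaussian. Outside an event of probability $CKe^{-ck}$,
\[
 \|Y^+\|\le C\sqrt K/k,\qquad \|Y^+\|_2\le C\sqrt{K/k}.
\]
\end{lemma}

\begin{proof}
Split the rows into at most $4K/k$ groups $I$ with $|I|\le k/2$. The
$I\times I$ block of $(YY^*)^{-1}$ is $(Y_I\Pi Y_I^*)^{-1}$, where $\Pi$
projects onto the kernel of the other rows. This kernel has dimension
$k+|I|$, so it contains a $k$-dimensional subspace that is annihilated by
$M_I$ and independent of $G_I$. On this subspace $Y_I$ is an $|I|\times k$
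standard Gaussian matrix. Thus $Y_I\Pi Y_I^*\ge ck$ outside an event of
probability $2e^{-ck}$. Now sum the traces of the blocks, and recall that the
norm of a positive matrix is at most the sum of the norms of its diagonal
blocks.
\end{proof}

\subsection{Matching of configurations}

Two random configurations are \emph{close on $\Omega\subset\C$} if the
following holds for each fixed $\kappa$: w.o.p.\ there is a partial matching
between them which covers all their points in $\Omega$ and pairs only points
at distance at most $(\log n)^{-\kappa}$.

\begin{lemma}\label{lem:match}
Let $\Omega'$ be the open unit neighbourhood of $\Omega$. Let $f_\theta$,
$\theta\in[0,1]$, be a continuous family of random holomorphic functions on
$\Omega'$, with $f_0$ entire. Suppose that w.o.p.\ each disk of radius $2$
centred in $\Omega'$ contains at most $\log n$ zeros of $f_0$. Suppose also
that, for each $\kappa$, w.o.p.\ no $f_\theta$ vanishes at a point of
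$\Omega'$ at distance at least $(\log n)^{-\kappa}$ from the zeros of $f_0$.
Then the zeros of $f_0$ and $f_1$ are close on $\Omega$.
\end{lemma}

\begin{proof}
Take $\kappa\ge2$ and form the union of the disks of radius
$(\log n)^{-\kappa}$ about the zeros of $f_0$. A component meeting $\Omega$
contains at most $\log n$ zeros, so its diameter is at most
$2(\log n)^{1-\kappa}$. By the argument principle, the number of zeros of
$f_\theta$ in it does not depend on $\theta$.
\end{proof}

\section{The Gaussian pencil}

Fix $a\in(0,1/10]$ and put
\[
 k=\lceil n^a\rceil,\qquad m=\lceil k^{3/4}\rceil,\qquad
 \rho=k^{1/1000},\qquad \ell=k^{1/2000}.
\]
In this section $G$ is a $k\times k$ standard Gaussian matrix and $T$ is a
deterministic invertible matrix with $\|T\|\le k^{1/100}$. Let
$\tau=\|T\|_2^2/k$, and let $\zeta$ be the process of zeros of
$w\mapsto\det(G-wT)$.

\subsection{A triangular representation}

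Write $\mathsf V(w)=\prod_{i<j}(w_j-w_i)$.

\begin{lemma}\label{lem:triangular}
Using additional randomness, one can order the zeros as $w_1,\dots,w_k$ and
choose unitaries $U,V$ such that $\Theta=U^*TV$ and $\Gamma=U^*GV$ are lower
triangular and the following hold.
\begin{itemize}
\item[(i)] $U$ is Haar distributed and $\Theta$ is a function of $U$.
Moreover $\Theta_{jj}=\sqrt{s_j}>0$ and $\Gamma_{jj}=w_j\sqrt{s_j}$.
\item[(ii)] The variables $\gamma_j=s_j|w_j|^2$ are independent
$\mathrm{Gamma}(j,1)$ variables, independent of $U$.
\item[(iii)] The entries of $\Gamma$ below the diagonal are independent
standard Gaussians, independent of $(U,w_1,\dots,w_k)$.
\item[(iv)] There is a symmetric function $F$ such that the zeros in
uniformly random order have density proportional to
$|\mathsf V(w)|^2F(|w_1|^2,\dots,|w_k|^2)$, while the sequence $x_j=|w_j|^2$
has density proportional to $F(x)\prod_jx_j^{j-1}$.
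\end{itemize}
\end{lemma}

\begin{proof}
The zeros are the eigenvalues of $W=GT^{-1}$, whose density is proportional
to $e^{-\|WT\|_2^2}$. Take a Schur decomposition $W=UW'U^*$ with $W'$ lower
triangular. For now choose the order of the diagonal $w$, and the phases of
the columns of $U$, uniformly at random. With respect to Haar and Lebesgue
measure, $(U,W')$ has density proportional to
$|\mathsf V(w)|^2e^{-\|W'U^*T\|_2^2}$.

Gram--Schmidt on the rows gives $U^*T=\Theta V^*$, and then
$\Gamma=W'\Theta$. For fixed $(U,w)$, the map from the strictly lower part of
$W'$ to the strictly lower part $\Gamma_<$ of $\Gamma$ is affine, with real
Jacobian $\prod_js_j^{k-j}$. Since $\prod_js_j=|\det T|^2$ is constant,
$(U,w,\Gamma_<)$ has density proportional to
\begin{equation}\label{eq:jointdensity}
 |\mathsf V(w)|^2\,e^{-\|\Gamma_<\|_2^2}\prod_js_j^{\,j}e^{-s_j|w_j|^2}.
\end{equation}
Put $F(x)=\int\prod_js_j^{\,j}e^{-s_jx_j}\dd U$. This function is symmetric
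because the order of $w$ was uniform.

Now choose the order instead with probability
$\prod_j|w_j|^{2(j-1)}/\operatorname{per}[|w_i|^{2(j-1)}]$, where
$\operatorname{per}$ is the permanent. This multiplies
\eqref{eq:jointdensity} by $k!$ times that probability. The average of
$|\mathsf V(w)|^2$ over the arguments of the $w_j$ is the same permanent.
Hence $(U,x)$ has density proportional to
$\prod_js_j^{\,j}x_j^{j-1}e^{-s_jx_j}$, and all assertions follow.
\end{proof}

The number $s_j$ is the squared distance from the $j$th row of $U^*T$ to the
span of the earlier rows. Apply \eqref{eq:haar} to $TT^*$, noting that
$\|T\|^2\sqrt{m/k}=o(k^{-1/10})$. Outside an event of probability
$Cke^{-m}$ that depends only on $U$, we get
\begin{equation}\label{eq:goodU}
 s_j\le\tau+k^{-1/10}\ \ (j\le k),\qquad
 s_j\ge\tau-k^{-1/10},\quad
 \sum_{i<j}|\Theta_{ji}|^2\le2k^{-1/10}\ \ (j\le m).
\end{equation}

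\begin{lemma}\label{lem:jensen}
For every $k\times k$ matrix $H$ with $\|H\|\le k^{1/100}$,
\[
 \E\log|\det(G+H)|^2-\E\log|\det G|^2=\|H\|_2^2/k+O(1).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $H$ is invertible, and take $T=H$. By phase
invariance of $G$ and Jensen's formula, the left side equals
$\sum_j\E\log^+(s_j/\gamma_j)$. The gamma densities sum to $1$, so
$\sum_{j\ge1}\E\log^+(y/\gamma_j)=y$. For $y\le k^{1/50}$ the terms $j>m$
contribute $o(1)$. Now use \eqref{eq:goodU}, and use $s_j\le\|H\|^2$ on the
exceptional event.
\end{proof}

\subsection{Relative comparison with the Ginibre process}

For the rest of this section assume
\begin{equation}\label{eq:tau}
 |\tau-1|\le\rho^{-5}.
\end{equation}

\begin{lemma}\label{lem:relative}
For every event $\mathcal E$ determined by the configuration in $D_\rho$,
\begin{equation}\label{eq:relative}
 |\Pp\{\zeta\in\mathcal E\}-\Pp\{\xi_\infty\in\mathcal E\}|
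 \le C\rho^{-1}\Pp\{\xi_\infty\in\mathcal E\}+Ce^{-c\rho^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y_j=\min(|w_j|^2,\rho^2)$ for $j\le k$, and $y_j=\rho^2$ for $j>k$. Let
$J=\{j:y_j<\rho^2\}$. Given $y$, place points $z_j=\sqrt{y_j}e^{i\theta_j}$,
$j\in J$, whose arguments have density proportional to
$|\mathsf V_J(z)|^2$, where $\mathsf V_J(z)=\det[z_i^{j-1}]_{i,j\in J}$. We
claim that this configuration has the law of $\zeta\cap D_\rho$.

Normalize $F$ so that $F(x)\prod x_j^{j-1}$ is a probability density. The
density of the uniformly ordered zeros is then $|\mathsf V|^2F/(\pi^kk!)$.
Define the symmetric function
\[
 \varphi_J(x)=\int_{(\rho^2,\infty)^{J^c}}F(x,x')
 \prod_{j\notin J}(x_j')^{j-1}\dd x'.
\]
Expand $\mathsf V$ by Laplace's rule along $r$ points in $D_\rho$, and
integrate the other points over the exterior. Angular integration removes the
cross terms. So the Janossy density for exactly $r$ points in $D_\rho$ is
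\[
 \pi^{-r}\sum_{|J|=r}|\mathsf V_J(z)|^2\varphi_J(|z_1|^2,\dots,|z_r|^2).
\]
On the other hand, for a given $J$, the sequence $(y_j)_{j\in J}$ has
subprobability density $\varphi_J(y)\prod_{j\in J}y_j^{j-1}$. The angular
average of $|\mathsf V_J|^2$ is $\operatorname{per}[y_i^{j-1}]_{i,j\in J}$.
Summing over the $r!$ labellings of the points cancels this permanent and
gives the same Janossy density. This proves the claim.

The rule that produces the configuration from $y$ depends on neither $T$ nor
$k$. Taking $T=I$ and $k\to\infty$, we see that it produces
$\xi_\infty\cap D_\rho$ from $y_j=\min(\gamma_j,\rho^2)$. It therefore
suffices to compare the two laws of $y$.

Fix $U$ satisfying \eqref{eq:goodU}. Under both laws the coordinates are
independent, and $y_j=\rho^2$ for all $j>4\rho^2$ outside an event of
probability $Ce^{-c\rho^2}$. For $j\le4\rho^2$ we have
$|s_j-1|\le2\rho^{-5}$. The likelihood ratio of the $j$th coordinate is
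$s_j^{\,j}e^{-(s_j-1)y}$ on $[0,\rho^2)$ and
$\Pp\{\gamma_j>s_j\rho^2\}/\Pp\{\gamma_j>\rho^2\}$ at $\rho^2$. Both are
$\exp(O(\rho^{-3}))$, the second because the hazard rate is at most $1$. The
product over $j\le4\rho^2$ is $1+O(\rho^{-1})$.
\end{proof}

For each $\eps>0$ and $|w|\le4\ell$, it follows that w.o.p.
\begin{equation}\label{eq:count}
 \zeta(D_r(w))\le(1+\eps)r^2+j_*\qquad\text{for all }r>0.
\end{equation}
For $r\le\rho/2$, use \eqref{eq:relative}, stationarity and
\eqref{eq:gammacount}. For $r>\rho/2$, use $D_r(w)\subset D_{r+4\ell}$,
$|w_j|^2\ge(1-o(1))\gamma_j$ and \eqref{eq:gammacount}.

\subsection{Stability of the zeros}

\begin{lemma}\label{lem:pencilres}
Fix $\kappa,\eps>0$. W.o.p., $\|(G-wT)^{-1}\|_2\le n^\eps\sqrt k$ for all
$|w|\le3\ell$ with $\dist(w,\zeta)\ge(\log n)^{-\kappa}$.
\end{lemma}

\begin{proof}
By a net of mesh $k^{-2}$, it suffices to treat a fixed $w$. Condition on
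$(U,w_1,\dots,w_k)$ satisfying \eqref{eq:goodU}, \eqref{eq:count} and the
distance condition. Let $M_j$ be the upper left $j\times j$ corner of
$\Gamma-w\Theta$. Write its last row as $(r_j,d_j)$, so that
$d_j=\sqrt{s_j}(w_j-w)$. Put $\Lambda_0=1$ and
$\Lambda_j=1+\|M_j^{-1}\|_2^2$. The last row of $M_j^{-1}$ is
$d_j^{-1}(-r_jM_{j-1}^{-1},1)$, so
\[
 \Lambda_j=\Lambda_{j-1}\Bigl(1+\frac{Y_j}{|d_j|^2}\Bigr),\qquad
 Y_j=\frac{1+|r_jM_{j-1}^{-1}|^2}{\Lambda_{j-1}}.
\]
For $j\le m$, the row $r_j$ is a standard Gaussian vector plus a vector of
norm $o(1)$, by \eqref{eq:goodU}. Given the earlier rows, $Y_j$ therefore has
mean at most $1+o(1)$ and bounded moments of each fixed order.

Fix $p$. The $2j_*$ zeros nearest to $w$ each contribute a factor with
conditional $L^p$ norm at most $(\log n)^{2\kappa+1}$. The product of these
bounds is $n^{o(1)}$. If $w_j$ is the $i$th nearest zero, with $i>2j_*$ and
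$j\le m$, then \eqref{eq:count} gives $|d_j|^2\ge(i-j_*)/(1+2\eps)$. This
tends to infinity, so the corresponding factor has conditional $L^p$ norm at
most $1+(1+\eps)|d_j|^{-2}$. There are at most $m$ such factors. Hence
$\|\Lambda_m\|_{L^p}\le m^{1+C\eps}n^{o(1)}$. Since $p$ and $\eps$ are
arbitrary, $\|M_m^{-1}\|_2\prec\sqrt m$.

Now remove the conditioning, and use the block decomposition $k=m+(k-m)$.
After its rows are multiplied by phases, $\Gamma_{22}$ has independent
entries: $\sqrt{\gamma_{m+1}},\dots,\sqrt{\gamma_k}$ on the diagonal and
standard Gaussians below it. By Bartlett's decomposition, its singular values
have the law of those of a $(k-m)\times k$ standard Gaussian matrix.
Lemma~\ref{lem:rect} and $\|w\Theta\|=o(k^{1/4})$ show that
$M'=\Gamma_{22}-w\Theta_{22}$ satisfies, w.o.p.,
\[
 \|M'^{-1}\|\le Ck^{-1/4},\qquad \|M'^{-1}\|_2\le C\sqrt{k/m}.
\]
The remaining block of $(\Gamma-w\Theta)^{-1}$ is
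$-M'^{-1}(\Gamma_{21}-w\Theta_{21})M_m^{-1}$. The matrix $\Gamma_{21}$ is
standard Gaussian and independent of the other matrices in this product. So
the Hilbert--Schmidt norm of the block is
$\prec(\|M'^{-1}\|_2+1)\|M_m^{-1}\|_2\prec\sqrt k$.
\end{proof}

The perturbation in the next lemma may be much larger than the least singular
value of $G$. The gain comes from the Haar distribution of the singular
vectors.

\begin{lemma}\label{lem:stable}
Let $E(w)$ be a deterministic holomorphic matrix function on $D_{4\ell}$ with
$\|E(w)\|\le k^{-2/5}$. Then $\zeta$ and the zeros of $\det(G-wT+E(w))$ are
close on $D_{2\ell}$.
\end{lemma}

\begin{proof}
Write $G=U\Sigma V^*$, where $U,V,\Sigma$ are independent and $U,V$ are Haar
distributed. Let $\Sigma=\Sigma_1\oplus\Sigma_2$, with the $m$ smallest
singular values in $\Sigma_1$. By interlacing and Lemma~\ref{lem:rect},
$\|\Sigma_2^{-1}\|\le Ck^{-1/4}$ w.o.p. Fix such a $\Sigma$. For
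$\|M\|\le2k^{1/5}$, define
\[
 \mathcal S(M)=M_{11}-M_{12}(\Sigma_2+M_{22})^{-1}M_{21}.
\]
The matrix $\Sigma+M$ is invertible exactly when $\Sigma_1+\mathcal S(M)$ is.
In that case $\|(\Sigma_1+\mathcal S(M))^{-1}\|\le\|(\Sigma+M)^{-1}\|$. The
map $\mathcal S$ is holomorphic and $\|\mathcal S(M)\|\le2\|M\|$. By Cauchy's
estimates, its first and second derivatives on $\|M\|\le k^{1/5}$ are bounded
by $C$ and $Ck^{-1/5}$.

For $|w|\le3\ell$ and $\theta\in[0,1]$, put
\[
 \mathcal D(U,V)=\mathcal S\bigl(U^*(-wT+\theta E(w))V\bigr)
 -\mathcal S(-wU^*TV).
\]
Replace $V$ by $e^{i\phi}V$ and average over $\phi$. The mean value property
gives $\E\mathcal D=0$. Since $\|wT\|\le k^{1/5}/2$, the two derivative
bounds show that $\mathcal D$ is $Ck^{-2/5}$-Lipschitz in $(U,V)$.
Concentration and a net of the unit sphere of $\C^m$ now give, w.o.p.,
\[
 \|\mathcal D\|\le Ck^{-2/5}\sqrt{m/k}\le Ck^{-21/40}.
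\]
A further net makes this uniform in $(w,\theta)$. Since $21/40>1/2$,
Lemma~\ref{lem:pencilres} shows that $G-wT+\theta E(w)$ is invertible whenever
$\dist(w,\zeta)\ge(\log n)^{-\kappa}$. Apply Lemma~\ref{lem:match} and
\eqref{eq:count}.
\end{proof}

\section{Resampling the spectrum near a bulk point}

Throughout this section
\begin{equation}\label{eq:divisible}
 X=A+\sqrt{t/n}\,G,\qquad t=n^{-\delta},\qquad 0<\delta\le a/4000.
\end{equation}
Here $A/\sqrt{1-t}$ is an i.i.d.\ matrix satisfying \eqref{eq:chi}, whose law
may depend on $n$, and $G$ is an independent $n\times n$ standard Gaussian
matrix. We keep $k,\rho,\ell$ from Section~3, so that $t^{-4}\le k^{1/1000}$.
Inputs (I1)--(I3) apply to $X$, and the singular value bounds in (I1) apply
to $A$. Put $R(z)=(X-z)^{-1}$.

\begin{proposition}[Local resampling]\label{prop:resample}
For each $|z_0|\le s$ there are a $\sigma$-field $\F$, a point process
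$\zeta$ and an $\F$-measurable matrix $X^\circ$ with the following
properties.
\begin{itemize}
\item[(a)] $\sqrt n(\spec X-z_0)$ and $\zeta$ are close on $D_{2\ell}$.
\item[(b)] On an event in $\F$ of overwhelming probability, the conditional
law of $\zeta$ given $\F$ satisfies \eqref{eq:relative}.
\item[(c)] If $\omega>0$ and $a\le c_\omega/18$, then $\sqrt n\spec X$ and
$\sqrt n\spec X^\circ$ are close on
$\{\sqrt n\,z:|z|\le s,\ \sqrt n|z-z_0|\ge2n^\omega\}$.
\end{itemize}
\end{proposition}

\begin{proposition}[Resolvent bound]\label{prop:resolvent}
Fix $\kappa,\eps>0$. W.o.p., every disk of radius $2/\sqrt n$ centred in
$D_s$ contains at most $\log n$ eigenvalues, and
\[
 \|R(z)\|_2\le n^{1+\eps}\quad\text{for all $|z|\le s$ with }
 \sqrt n\dist(z,\spec X)\ge(\log n)^{-\kappa}.
\]
\end{proposition}

\subsection{The kernel of a rectangular submatrix}

Let $P$ be an $n\times K$ isometry that is a function of $A$, and let
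$P_\perp$ complete it to a unitary matrix. Put
\[
 Y(z)=P_\perp^*(X-z),\qquad S(z)=Y(z)^+P_\perp^*,
\]
and let $\Pi(z)$ be the orthogonal projection onto $\ker Y(z)$. Thus $S(z)v$
is the shortest solution $v'$ of $Y(z)v'=P_\perp^*v$, and the range of $S(z)$
is orthogonal to $\ker Y(z)$. For $K\ge k$, Lemma~\ref{lem:rect} gives,
w.o.p.,
\begin{equation}\label{eq:S}
 \|S(z)\|\le\frac{Cn}{\sqrt t\,K},\qquad
 \|S(z)\|_2\le\frac{Cn}{\sqrt{tK}}.
\end{equation}
On the kernel, $S(z)$ is much smaller.

\begin{lemma}\label{lem:kernel}
If $K=k$, then w.o.p.\ $\|S(z)\Pi(z)\|\le t^{-4}\sqrt{n/k}$ for all
$|z|\le s$.
\end{lemma}

\begin{proof}
By \eqref{eq:S} and a net, it suffices to prove half this bound for a fixed
$z$. Let $K_i=k\lfloor1/t\rfloor^i$ for $0\le i\le r$, where $r$ is maximal
subject to $K_r\le nt^5$. Then $r=O(1)$ and $K_r>nt^6$.

Starting from $P_0=P$, define $P_{i+1}=(P_i,Q_i)$ as follows. The
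$K_{i+1}-K_i$ columns of $Q_i$ are orthonormal, orthogonal to those of $P_i$,
and lie in the span of the $K_{i+1}$ lowest left singular vectors of $A-z$. A
dimension count shows that this is possible. By (I1),
$\|Q_i^*(A-z)\|\le CK_{i+1}/n$ w.o.p. Let $Y_i,S_i,\Pi_i$ be associated with
$P_i$, and put $b_i=\sqrt{K_i/n}\,\|S_i\Pi_i\|$. By \eqref{eq:S},
$b_r\le Ct^{-7/2}$. It remains to prove that w.o.p.
\begin{equation}\label{eq:recursion}
 b_i\le C(b_{i+1}+t^{-1/2}),
\end{equation}
for then $b_0\le Ct^{-7/2}\le t^{-4}/2$.

Write $K=K_{i+1}$, $K'=K_i$, $Q=Q_i$ and $S=S_{i+1}$. Let $N$ be an isometry
onto $\ker Y_{i+1}$. Set
\begin{gather*}
 \hat Y=Q^*(X-z)N=\sqrt{t/n}\,(\hat G+M_0),\qquad \hat G=Q^*GN,\\
 M_1=Q^*N-Q^*(X-z)SN.
\end{gather*}
The ranges of $S$ and $N$ are orthogonal. Hence $\hat G$ is a
$(K-K')\times K$ standard Gaussian matrix independent of $(M_0,M_1)$. Using
$K\le nt^5$ and \eqref{eq:chevet}, we get, w.o.p.,
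\[
 \|M_0\|\le Ct^2\sqrt K,\qquad \|M_1\|\le1+C\sqrt t\,b_{i+1}.
\]
A vector in $\ker Y_i$ has the form $v=Ny$ with $\hat Yy=0$. Then
$v'=Sv+N\hat Y^+M_1y$ solves $Y_iv'=P_{i,\perp}^*v$, as one checks separately
on the rows $P_{i+1,\perp}^*$ and $Q^*$. Therefore
\begin{equation}\label{eq:step}
 \|S_i\Pi_i\|\le\|S\Pi_{i+1}\|
 +\sqrt{n/t}\,\bigl\|(\hat G+M_0)^+M_1\Pi_{\ker(\hat G+M_0)}\bigr\|.
\end{equation}

First suppose $M_0=0$. The last norm is then
$\|(\hat G\hat G^*)^{-1/2}M_1\Pi_{\ker\hat G}\|$. The kernel of $\hat G$ is a
uniformly distributed $K'$-dimensional subspace, independent of
$\hat G\hat G^*$. So \eqref{eq:haar} and Lemma~\ref{lem:rect} bound this norm
by $C\|M_1\|/\sqrt{K'}$.

In general, $\|M_0\|\|\hat G^+\|\le Ct^2K/K'\le Ct$. Adding $M_0$ thus changes
the pseudo-inverse by at most $C\|M_0\|\|\hat G^+\|^2$ and the kernel
projection by at most $C\|M_0\|\|\hat G^+\|$. The resulting error is at most
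\[
 C\|M_1\|\,t^2K^{3/2}/K'^2\le C\sqrt t\,\|M_1\|/\sqrt{K'}.
\]
Inserting these bounds in \eqref{eq:step} gives \eqref{eq:recursion}.
\end{proof}

\subsection{Reduction to the pencil}

\begin{proof}[Proof of Proposition~\ref{prop:resample}(a) and (b)]
Let the columns of $P$ be the $k$ lowest left singular vectors of $A-z_0$. By
(I1), $\|P^*(A-z_0)\|\le Ck/n$ w.o.p. Let $N$ be an isometry onto
$\ker Y(z_0)$, completed to a unitary matrix by $N_\perp$, both chosen as
functions of $(A,P_\perp^*G)$. Define
\[
 G_0=P^*GN,\qquad \F=\sigma(A,\,P_\perp^*G,\,P^*GN_\perp),\qquad
 X^\circ=X-\sqrt{t/n}\,PG_0N^*.
\]
Then $G_0$ is standard Gaussian and independent of $\F$, and $X^\circ$ is
$\F$-measurable. Write $z=z_0+w/\sqrt n$ and $r_0=t^4\sqrt k/8$.

\emph{The effective matrix.} Differentiating $\Pi=I-Y^+Y$ gives
$\mathrm d\Pi=S\Pi\dd z+(S\Pi)^*\dd\bar z$. By Lemma~\ref{lem:kernel},
$\|\Pi(z)-\Pi(z_0)\|\le1/2$ for $|w|\le r_0$. On this disk $Y(z)N_\perp$ is
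therefore invertible, and $\ker Y(z)$ is the range of $N+Z(w)$, where
\[
 Z(w)=-N_\perp(Y(z)N_\perp)^{-1}Y(z)N,\qquad \|Z(w)\|\le1,\qquad Z(0)=0.
\]
The function $Z$ is holomorphic. By Schur's formula, $\det(X-z)$ is a
nonvanishing holomorphic function times the determinant of
\begin{gather*}
 \sqrt{n/t}\,P^*(X-z)(N+Z(w))=G_0+H(w),\\
 H(w)=\sqrt{n/t}\,P^*(A-z)(N+Z(w))+P^*GZ(w).
\end{gather*}
The function $H$ is $\F$-measurable, and
$\|H(0)\|\le Ck/\sqrt{tn}\le k^{-1}$.

On $|w|=r_0$, the first term of $H$ has norm at most $\sqrt k$. Given $A$ and
$P_\perp^*G$, the average of $\|P^*GZ(w)\|$ over this circle is a
$1$-Lipschitz function of the Gaussian matrix $P^*G$. Its mean is at most
$C\sqrt k$, so it is $O(\sqrt k)$ w.o.p. By Cauchy's formula, the $j$th
Taylor coefficient of $H$ has norm at most $C\sqrt k\,r_0^{-j}$.

Let $T=-H'(0)$, modified by at most $k^{-1}$ in norm to make it invertible,
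and write $H(w)=-wT+E(w)$. Since $t^{-4}\le k^{1/1000}$, we have w.o.p.
\begin{equation}\label{eq:HT}
 \|T\|\le Ck^{1/1000},\qquad
 \|E(w)\|\le k^{-2/5},\quad \|H(w)\|\le k^{1/100}\quad(|w|\le k^{1/200}).
\end{equation}

\emph{Identification of the scale.} Let $\tau=\|T\|_2^2/k$ and
$\ell_0=n^{a/200}$. Take $f\in C_c^\infty(D_1)$ with $\int f=\pi$, and put
$f_0(w)=f(w/\ell_0)$. By \eqref{eq:HT}, $\|H(w)\|_2^2/k=\tau|w|^2+O(1)$ on
the support of $f_0$. Green's formula and Lemma~\ref{lem:jensen} give
\begin{align*}
 \E\Bigl[\sum_\lambda f_0(\sqrt n(\lambda-z_0))\Bigm|\F\Bigr]
 &=\frac1{4\pi}\int\Delta f_0(w)\,
 \E\bigl[\log|\det(G_0+H(w))|^2\bigm|\F\bigr]\dd^2w\\
 &=\tau\ell_0^2+O(1).
\end{align*}
By (I2), the sum differs from $\ell_0^2$ by a quantity that is $\prec1$. The
sum is also bounded by $Cn$, so the same estimate holds for its conditional
expectation. Thus $|\tau-1|\prec n^{-a/100}$, and \eqref{eq:tau} holds w.o.p.

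Let $\zeta$ be the zero process of $\det(G_0-wT)$. Conditionally on $\F$,
Lemma~\ref{lem:stable} gives (a) and Lemma~\ref{lem:relative} gives (b).
\end{proof}

\subsection{The resolvent bound}

The estimates above lose powers of $t$. We cannot afford such a loss when we
remove the Gaussian component, so we use (I1) to recover it.

\begin{proof}[Proof of Proposition~\ref{prop:resolvent}]
The counting statement follows from part (a), \eqref{eq:count} and a union
bound. For the resolvent, a net reduces the problem to a fixed point $z_0$.
Keep the notation of the preceding proof, and put $S=S(z_0)$ and
$L=P^*-P^*(X-z_0)S$. The matrix $L$ is $\F$-measurable. Multiplying by
$P_\perp^*(X-z_0)$ and by $P^*(X-z_0)$, one verifies that
\begin{equation}\label{eq:grushin}
 R(z_0)=S+\sqrt{n/t}\;N\,(G_0+H(0))^{-1}L.
\end{equation}
By \eqref{eq:S} and \eqref{eq:chevet}, w.o.p.\ $\|S\|_2\le n$ and
$\|L\|\le C\sqrt{n/k}$.

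Let $\nu^2=\|L\|_2^2/k$ and write $G_0=U\Sigma V^*$. By \eqref{eq:haar}, for
any given set of at most $\sqrt k$ rows of $U^*L$, w.o.p.\ their Gram matrix
is
\begin{equation}\label{eq:gram}
 \nu^2I+O(nk^{-5/4})=\nu^2I+o(tn/k).
\end{equation}
We claim that $\nu^2\prec tn/k$. Fix a small $\eps>0$, let
$j=\lceil n^\eps\rceil$, and suppose that $\nu^2\ge n^{4\eps}tn/k$. With
conditional probability at least $1/2$, three things hold: \eqref{eq:gram}
for the first $j$ rows, $\sigma_j(G_0)\le Cj/\sqrt k$, and
$\|G_0^{-1}H(0)\|\le1/2$. Here the second is (I1) in dimension $k$. Then
$(G_0+H(0))^{-1}L$ has $j$ singular values at least $c\nu\sqrt k/j$. Since
$N^*S=0$, formula \eqref{eq:grushin} shows that $R(z_0)$ has $j$ singular
values at least $cn^{1+\eps}$. By (I1), this has probability at most $n^{-D}$
for every $D$. The claim follows.

By \eqref{eq:gram}, every row of $U^*L$ now has squared norm $\prec tn/k$. On
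the event $\sqrt n\dist(z_0,\spec X)\ge(\log n)^{-\kappa}$, part (a) and
Lemma~\ref{lem:pencilres} at $w=0$ give $\|G_0^{-1}\|_2\prec\sqrt k$. Hence
\[
 \|(G_0+H(0))^{-1}L\|_2\le2\|\Sigma^{-1}U^*L\|_2\prec\sqrt{tn},
\]
and \eqref{eq:grushin} gives $\|R(z_0)\|_2\prec n$.
\end{proof}

\subsection{Distant eigenvalues}

\begin{proof}[Proof of Proposition~\ref{prop:resample}(c)]
Fix $|z|\le s$ and an integer $J$ with $k\le J\le k^{12}$, and put
$\eta=J/n$. Let $y$ be a column of $P$. Let $x=y^*(X-z)$, and let $Y_y$
consist of the other rows of $X-z$ in an orthonormal basis that contains $y$
and depends only on $A$. Schur's formula gives
\[
 y^*\bigl((X-z)(X-z)^*+\eta^2\bigr)^{-1}y
 =\bigl(\eta^2+\eta^2x(Y_y^*Y_y+\eta^2)^{-1}x^*\bigr)^{-1}.
\]
By (I1), $Y_y^*Y_y$ has at least $J$ eigenvalues below $C\eta^2$. Given $A$
and $Y_y$, the row $x$ is Gaussian with covariance $(t/n)I$. So w.o.p.\ its
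projection onto these eigenvectors has squared norm at least $ctJ/n$. Summing
over $y$ gives
\[
 \sum_i\frac{|P^*u_i^z|^2}{\sigma_i(X-z)^2+\eta^2}\le\frac{Ckn}{tJ}.
\]
Let $\Omega_J^z$ project onto the span of $v_1^z,\dots,v_J^z$. Since
$\sigma_J(X-z)$ is comparable to $\eta$, we obtain, w.o.p.,
\begin{equation}\label{eq:lowhigh}
 \|(I-\Omega_J^z)R(z)P\|^2\le\frac{Ckn}{tJ},\qquad
 \|\Omega_J^zR(z)P\|^2\le C\|R(z)\|^2\frac{kJ}{tn}.
\end{equation}

We have $N=R(z_0)P\,P^*(X-z_0)N$ and $\|P^*(X-z_0)N\|\le C\sqrt{tk/n}$. The
first bound in \eqref{eq:lowhigh}, at $z_0$ and with $J=k^{12}$, thus gives
$\|(I-\Omega^{z_0}_{k^{12}})N\|\le Ck^{-5}$. If
$\sqrt n|z-z_0|\ge n^\omega$, then (I3) and $18a\le c_\omega$ imply
\[
 \|N^*\Omega_{k^4}^z\|\le Ck^{-5}+k^{12}n^{-c_\omega}\le Ck^{-5}.
\]
Suppose in addition that $\sqrt n\dist(z,\spec X)\ge(\log n)^{-\kappa}$. Then
$\|R(z)\|\le nk$ by Proposition~\ref{prop:resolvent}. Using
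\eqref{eq:lowhigh} with $J=k^4$, and $t^{-1}\le k$, we get
\[
 \|N^*R(z)P\|\le C\sqrt n/k+Ck^{-5}\cdot k^4\sqrt n\le C\sqrt n/k.
\]
By a net, this holds w.o.p.\ for all such $z$ at once. As
$\|G_0\|\le C\sqrt k$, the determinant
\[
 \det\bigl(X-\theta\sqrt{t/n}\,PG_0N^*-z\bigr)
 =\det(X-z)\det\bigl(I-\theta\sqrt{t/n}\,G_0N^*R(z)P\bigr)
\]
does not vanish at these points for any $\theta\in[0,1]$. Apply
Lemma~\ref{lem:match} in the variable $\sqrt n\,z$.
\end{proof}

\section{Proofs of the extreme-value theorems}

Call $\Psi(\sqrt n\,d_n(\lambda))-\log(n/\pi)$ the \emph{mark} of $\lambda$.
Fix $s<1$ and choose
\begin{equation}\label{eq:parameters}
 \omega=\frac1{40000},\qquad a_*=\frac{c_\omega}{18},\qquad
 \delta=\frac{a_*}{4000}.
\end{equation}
Proposition~\ref{prop:resample} then applies both with $a=a_*$ and with
$a=1/10$. In the second case $\ell\ge n^{2\omega}$.

\subsection{The Poisson limit with a Gaussian component}

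\begin{proposition}\label{prop:poisson}
For $X$ as in \eqref{eq:divisible}, with $\delta$ as in
\eqref{eq:parameters}, the convergence in Theorem~\ref{thm:main} holds on
$D_s\times(-\infty,\infty]$.
\end{proposition}

\begin{proof}
Let $\cR\subset D_s\times\R$ be a finite union of boxes, with compact
projection in $D_s$ and with marks bounded below. Let $\cR_\eps$ be its
$\eps$-neighbourhood, and $\cR_{-\eps}$ the set of points whose
$\eps$-neighbourhood lies in $\cR$. Write $\cN(\cR)$ for the number of marked
eigenvalues in $\cR$, and $\cN=\cN(\cR)$. By Kallenberg's criterion
\cite{Ka}, it suffices to show that $\E\cN\to\mu(\cR)$ and that $\cN$
converges to a Poisson variable with this mean.

Whether a point is counted depends only on the configuration within distance
$C(\log n)^{1/4}$ of it, in units of $n^{-1/2}$. Consider two close
configurations and fix $\eps'>\eps$. By \eqref{eq:Psi}, a point of one
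configuration that is counted for $\cR_\eps$ is matched with a point of the
other that is counted for $\cR_{\eps'}$.

Tile the plane by squares $Q$ of side $n^{-1/2}$. For large $n$, each square
contains at most one counted eigenvalue. Thus $\cN=\sum_QI_Q$, with $O(n)$
indicators $I_Q$.

\emph{One square.} Apply Proposition~\ref{prop:resample} with $a=a_*$ at the
centre of $Q$. Let $Q^\pm$ be the concentric square of side
$(1\pm1/\log n)n^{-1/2}$, and put
$p_Q^\pm=\mu(\cR_{\pm\eps}\cap(Q^\pm\times\R))$. For the rescaled process
$\xi_\infty$, the probability that $Q^\pm$ contains a point counted for
$\cR_{\pm\eps}$ is exactly $p_Q^\pm$. So (a) and (b) give, for every
$\F$-measurable $Y$ with values in $[0,1]$,
\begin{equation}\label{eq:onesquare}
 (1-o(1))\,p_Q^-\,\E Y-n^{-2}\le\E[I_QY]\le(1+o(1))\,p_Q^+\,\E Y+n^{-2}.
\end{equation}
Also $\sum_Qp_Q^\pm\to\mu(\cR_{\pm\eps})$. Taking $Y=1$ and letting
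$\eps\downarrow0$ gives $\E\cN\to\mu(\cR)$. The same argument applies to
$\cR_{\pm2\eps}$.

\emph{Nearby pairs.} Suppose that $I_Q=1$ and that a second counted
eigenvalue lies within $4n^{\omega-1/2}$ of the centre of $Q$. Use
Proposition~\ref{prop:resample}(a) with $a=1/10$. W.o.p., $\zeta$ then has
distinct points $x\in D_1$ and $y\in D_{5n^\omega}$, both with
nearest-neighbour distance at least $r$, where $r^4=(4-o(1))\log n$.

The disk $D_{r-1}$ contains at most one point. The disk of radius $r/2$
centred at $y+\frac r2\frac{y-x}{|y-x|}$ is empty and disjoint from
$D_r(x)$. It contains a disk of radius $r/2-1$ with centre in
$\mathbb Z+i\mathbb Z$, and there are $O(n^{2\omega})$ possible centres. By
(b), negative association and \eqref{eq:atmostone}, the probability of this
event is at most
\[
 n^{2\omega}\,n^{-1}\,n^{-1/16}\,n^{o(1)}=o(1/n).
\]

\emph{Chen's identity.} Let $g$ be a nondecreasing function with values in
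$[0,1]$. Let $\cN_Q$ be the part of $\cN$ that comes from eigenvalues at
distance more than $3n^{\omega-1/2}$ from the centre of $Q$. The pair
estimate gives
\[
 \E[\cN g(\cN)]=\sum_Q\E[I_Q\,g(1+\cN_Q)]+o(1).
\]
Return to $a=a_*$. Define $\cN_Q^\pm$ like $\cN_Q$, but using $X^\circ$, the
set $\cR_{\pm\eps}$ and the distance $(3n^\omega\mp1)n^{-1/2}$. These
variables are $\F$-measurable. By (c), w.o.p.
\[
 \cN(\cR_{-2\eps})-\cN_Q'\le\cN_Q^-\le\cN_Q\le\cN_Q^+\le\cN(\cR_{2\eps}),
\]
where $\cN_Q'$ is the part of $\cN$ from within $4n^{\omega-1/2}$ of the
centre of $Q$. By \eqref{eq:onesquare}, $\E\cN_Q'=O(n^{2\omega-1})$, and
$\E[\cN(\cR_{2\eps})-\cN(\cR_{-2\eps})]\le C\eps+o(1)$.

Apply \eqref{eq:onesquare} with $Y=g(1+\cN_Q^\pm)$, sum over $Q$, and let
$\eps\downarrow0$. This gives
\[
 \E[\cN g(\cN)]=\mu(\cR)\,\E g(\cN+1)+o(1).
\]
Taking the difference of the cases $g=\mathbf 1_{[j,\infty)}$ and
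$g=\mathbf 1_{[j+1,\infty)}$ yields
$j\,\Pp\{\cN=j\}=\mu(\cR)\Pp\{\cN=j-1\}+o(1)$. Since $\cN$ is tight, every
subsequential limit is Poisson with mean $\mu(\cR)$.
\end{proof}

\subsection{Removal of the Gaussian component}

From now on $X=X_n$ is the matrix of Theorem~\ref{thm:main}, and
$t=n^{-\delta}$. Let $X'$ have independent entries distributed as
$\chi'/\sqrt n$, where
\[
 \chi'=(1-t)^{-1}\mathsf b\chi+\sqrt t\,\mathsf g.
\]
Here $\mathsf b$ is Bernoulli with mean $(1-t)^3$, $\mathsf g$ is standard
Gaussian, and $\mathsf b,\chi,\mathsf g$ are independent. Then $X'$ has the
form \eqref{eq:divisible}. The mixed moments of $\chi'$ and $\chi$ agree
through order three, and those of order four differ by $O(t)$.

Put $\eps_0=\delta/25$ and $\eta=n^{-1-\eps_0}$. For either matrix, with
$\sigma_i=\sigma_i(X-z)$ or $\sigma_i(X'-z)$, define
\[
 F_1(z)=\sum_i\log(\sigma_i^2+\eta^2),\qquad
 F_2(z)=\sum_i\frac{\eta^2}{\sigma_i^2+\eta^2}.
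\]

\begin{lemma}[Comparison of maxima]\label{lem:compare}
Let $\cM=\max_\alpha\min_i\phi_{\alpha,i}$, where $\alpha$ takes at most
$n^C$ values and $i$ at most $C$ values. Suppose that each $\phi_{\alpha,i}$
is a constant plus $\int\psi F_1$ or $\int\psi F_2$, where $\psi$ is a
deterministic real function supported in $D_s$ with
$\|\psi\|_{L^1}\le(\log n)^C$. Then, for every $y$,
\[
 \Pp\{\cM(X)\ge y\}\le\Pp\{\cM(X')\ge y-\tfrac1{10}\}+o(1),
\]
and the same holds with $X$ and $X'$ exchanged.
\end{lemma}

\begin{proof}
Let $b=(\log n)^2$ and
\[
 \cM_b=\frac1b\log\sum_\alpha\Bigl(\sum_ie^{-b\phi_{\alpha,i}}\Bigr)^{-1}.
\]
Then $|\cM_b-\cM|\le C/\log n$. The array of $r$th partial derivatives of
$\cM_b$ with respect to the $\phi_{\alpha,i}$ has $\ell^1$ norm at most
$C_rb^{r-1}$. It suffices to compare the expectations of $\Phi=g(\cM_b)$,
where $g$ is a smooth cutoff that rises from $0$ to $1$ on
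$[y-\frac2{30},y-\frac1{30}]$.

For $\theta\in[0,1]$, let $X^\theta$ have i.i.d.\ entries whose law is the
mixture of the two entry laws with weights $1-\theta$ and $\theta$. The Ward
identity gives
\begin{equation}\label{eq:ward}
 \eta\,|(\mathcal G^2)_{pq}|\le\max_p|\mathcal G_{pp}|,\qquad
 \mathcal G=\mathcal G^z(\eta).
\end{equation}
This holds for all $\eta>0$, so $\eta\max_{p,q}|\mathcal G_{pq}|$ is
nondecreasing in $\eta$. By (I1) at $n^{-1+\eps_0/2}$ and a net, w.o.p.\ all
entries of $\mathcal G^z(\eta)$ for $X^\theta$ are at most $n^{2\eps_0}$, for
all $|z|\le s$. By the resolvent identity, this bound persists up to a factor
$2$ when one entry of $X^\theta$ is replaced by any number of modulus at most
$n^{-1/4}$.

We have $F_1=-\log|\det\mathcal G|$ and
$F_2=\frac\eta2\operatorname{Im}\Tr\mathcal G$. Their $r$th derivatives in
the real and imaginary parts of one matrix entry are sums of boundedly many
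products of at most $r$ entries of $\mathcal G$ and at most one entry of
$\eta\mathcal G^2$. By \eqref{eq:ward}, the derivatives of $\Phi$ of orders
one to five are therefore $O(n^{21\eps_0})$ w.o.p., uniformly over the above
replacements. They are always bounded by a power of $n$.

The derivative of $\E\Phi(X^\theta)$ in $\theta$ is a sum of $n^2$ terms.
Each is the change in $\E\Phi$ when the law of one entry is switched from
$\chi/\sqrt n$ to $\chi'/\sqrt n$. Expand to fourth order about the value
zero of that entry. The terms through order three cancel, and the sum is
\[
 O\bigl(n^2\,n^{21\eps_0}(tn^{-2}+n^{-5/2})\bigr)=o(1).\qedhere
\]
\end{proof}

Let $h=1/\log n$, and let $\mathbb L$ be the intersection of the lattice
$hn^{-1/2}(\mathbb Z+i\mathbb Z)$ with a fixed compact subset of $D_s$. For
$u\in\mathbb L$ and $h\le r\le\sqrt{\log n}$, choose a smooth function
$f_{u,r}$ with values in $[0,1]$ that equals $1$ on $D_{r/\sqrt n}(u)$,
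vanishes outside $D_{(r+h)/\sqrt n}(u)$, and satisfies
$|\Delta f_{u,r}|\le Cnh^{-2}$. Write $\mathcal L(f)=\sum_\lambda f(\lambda)$.

\begin{lemma}[Regularization]\label{lem:regular}
For both $X$ and $X'$, with probability $1-o(1)$,
\[
 \Bigl|\mathcal L(f_{u,r})-\frac1{4\pi}\int\Delta f_{u,r}\,F_1\Bigr|
 \le\frac1{10}\qquad\text{for all }u,r.
\]
\end{lemma}

\begin{proof}
Let $V_u$ be $n$ times the integral of $F_2$ over the disk of radius
$n^{-1/2}\log n$ about $u$. We first bound $V_u$ for $X'$, working on the
event of Proposition~\ref{prop:resolvent} with $\kappa=5$ and
$\eps=\eps_0/2$.

At points whose distance from the spectrum is at least
$n^{-1/2}(\log n)^{-5}$, we have $F_2\le\eta^2\|R\|_2^2\le n^{-\eps_0}$. For
any other $z\notin\spec X'$, the counting bound lets us choose a circle about
$z$, of radius between $n^{-1/2}/2$ and $n^{-1/2}$, that consists of such
points. Let $\mathcal P$ be the Riesz projection for the enclosed
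eigenvalues. It has rank at most $\log n$, and
\[
 R(z)(I-\mathcal P)=\frac1{2\pi i}\oint\frac{R(z')}{z'-z}\dd z'.
\]
Thus $\sum_{i>\log n}\sigma_i^{-2}\le n^{2+\eps_0}$, and
$F_2(z)\le1+\log n$. Within the disk defining $V_u$, these exceptional points
occupy an area $O(n^{-1}(\log n)^{-7})$. So $\max_uV_u\le(\log n)^{-5}$
w.o.p.\ for $X'$. Lemma~\ref{lem:compare}, applied to $\max_u(\log n)^4V_u$,
now shows that $\max_uV_u\le(\log n)^{-4}$ with probability $1-o(1)$ for $X$
as well.

By Green's formula, the error in the statement is at most
\[
 Cnh^{-2}\int_{\operatorname{supp}f_{u,r}}F_3,\qquad
 F_3(z)=\sum_i\log(1+\eta^2/\sigma_i^2).
\]
Take $D'$ from (I4) with $D=11$. The same tail bound holds for $X'$, after
increasing $D'$, because the distance from a row to the span of the others
has a Gaussian component of variance $t/n$. On the set where
$\sigma_1\ge n^{-D'}$ we have $F_3\le C(\log n)F_2$. This set contributes at
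most $C(\log n)^3V_u=o(1)$.

By Markov's inequality, its complement in $D_s$ has area at most $n^{-10}$
with probability $1-o(1)$. Moreover
$F_3(z)=F_1(z)-2\sum_\lambda\log|\lambda-z|$ has $L^2(D_s)$ norm
$O(n\log n)$ when the matrix has norm at most $n$, which holds w.o.p. By the
Cauchy--Schwarz inequality, the complement also contributes $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix finitely many rectangles $B_i$ with closure in $D_s$, levels $x_i$, and
integers $j_i\ge1$. Let $\mathcal A_\eps$ be the event that, for every $i$,
at least $j_i$ eigenvalues in $(B_i)_\eps$ have mark greater than $x_i-\eps$.
Here $(B_i)_\eps$ is $B_i$ enlarged or shrunk as before, according to the
sign of $\eps$. Put $r_i=\Psi^{-1}(\log(n/\pi)+x_i)$ and
\[
 m_{u,i}=\min\bigl\{\mathcal L(f_{u,h})-\tfrac12,\
 \tfrac32-\mathcal L(f_{u,r_i-2h})\bigr\}.
\]
In this paragraph distances are in units of $n^{-1/2}$. If an eigenvalue
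within $h$ of $u$ has gap greater than $r_i$, then $m_{u,i}\ge\frac12$.
Conversely, if $m_{u,i}>-\frac12$, then some eigenvalue within $2h$ of $u$
has gap at least $r_i-4h$. Consider all ways to choose, for each $i$, a set
of $j_i$ lattice points within $h$ of $B_i$ and at mutual distance at least
$1$. Let $\cM$ be the maximum, over these choices, of the minimum of the
corresponding $m_{u,i}$. By \eqref{eq:Psi}, for each $\eps>0$ and large $n$,
\[
 \mathcal A_0\subset\{\cM\ge\tfrac12\},\qquad
 \{\cM>-\tfrac12\}\subset\mathcal A_\eps .
\]

By Lemma~\ref{lem:regular}, with probability $1-o(1)$, replacing the linear
statistics by their regularizations changes $\cM$ by at most $\frac1{10}$.
Lemma~\ref{lem:compare} applies to the regularized maximum. Hence
$\Pp_X(\mathcal A_0)\le\Pp_{X'}(\mathcal A_\eps)+o(1)$. Exchanging the
matrices and starting from $\mathcal A_{-\eps}$ gives
$\Pp_{X'}(\mathcal A_{-\eps})\le\Pp_X(\mathcal A_0)+o(1)$.

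Apply Proposition~\ref{prop:poisson} to $X'$ and let $\eps\downarrow0$. The
counts of $X$ in the sets $B_i\times(x_i,\infty]$ converge jointly to those
of the Poisson process. Since $s<1$ was arbitrary, this proves the
convergence of the point process. Finally, the set
$B\times(x+\log|B|,\infty]$ has $\mu$-null boundary and $\mu$-measure
$e^{-x}$. This gives the law of the maximum.
\end{proof}

\subsection{The explicit normalization}

\begin{proof}[Proofs of Theorem~\ref{thm:explicit} and Corollary~\ref{cor:order}]
By \cite[Theorem 1.2 and Lemma 5.2]{Mo}, uniformly for bounded $x$,
\[
 \Psi\bigl((\beta_n+4x)^{1/4}\bigr)=L_n+x+o(1).
\]
This statement is deterministic. It shows that $n^2M_{n,p}^4\le\beta_n+4x$
exactly when fewer than $p$ eigenvalues in $B$ have mark above a level of the
form $x+\log|B|+o(1)$. By Theorem~\ref{thm:main} and monotonicity, the number
of these eigenvalues converges to a Poisson variable of mean $e^{-x}$. This
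proves the corollary. The theorem is the case $p=1$, because
$(\beta_n^{1/4}+x\beta_n^{-3/4})^4=\beta_n+4x+o(1)$.
\end{proof}

\end{document}
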